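# Wada basins and a horseshoe in the Hénon–Heiles problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Above the energy 1/6 a particle in the Hénon–Heiles potential can leave through any of three exits. We prove that at every energy $h\ge 1/3$ the three exit basins have one and the same boundary. This is the Wada property, known until now from numerical experiment. At the remaining energies $h>1/6$ we reduce it to the existence of a single solution joining two different exits. We also prove that at high energy the set of *all* bounded solutions is uniformly hyperbolic, with exactly one solution for each non-repeating sequence in three letters. For the monkey saddle both results hold at every positive energy. The common ingredient is a convexity property of Jacobi–Maupertuis length, which holds although the curvature is non-negative. No computer is used.

## 1. Introduction and Results.

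We study Newton's equation $\ddot z=-\nabla V(z)$, $z=(x,y)$, for
$$V=\tfrac{\varepsilon}{2}(x^2+y^2)+\tfrac13x^3-xy^2,\qquad \varepsilon\ge0 .$$
For $\varepsilon=1$ this is, up to a rotation, the potential of Hénon and Heiles [HH]. For $\varepsilon=0$ it is the *monkey saddle*, which is its high energy limit and also governs the geodesics of a gravitational pp-wave [PV]. Throughout, the energy $h=\frac12|\dot z|^2+V$ exceeds the escape value $\varepsilon^3/6$, and $\Sigma$ is the three-dimensional energy surface.

The potential has the symmetries of an equilateral triangle. The origin cuts each mirror line $j=1,2,3$ into a *ridge axis* (polar angle $0^\circ,\pm120^\circ$) and a *valley axis* ($180^\circ,\mp60^\circ$). A solution *leaves through exit $j$* if it tends to infinity within bounded distance of valley axis $j$. The initial conditions of these solutions form the *exit basin* $B_j\subset\Sigma$. The solutions bounded in both time directions form a set $\Lambda\subset\Sigma$.

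**Proposition 1.** *The three basins are open, connected and disjoint. A solution in none of them is bounded in forward time. The set $\Lambda$ is compact.*

**Proof.** Section 3.

Our main result concerns how the basins fit together.

**Theorem 1.** *For the Hénon–Heiles potential at every energy $h\ge1/3$, and for the monkey saddle at every energy $h>0$,*
$$\partial B_1=\partial B_2=\partial B_3\neq\emptyset .$$

**Proof.** Section 6.3.

By the flow box theorem the same holds on any surface of initial conditions in $\Sigma$ which is transverse to the flow and meets the boundary.

The valley axes cut the plane into three closed $120^\circ$ *sectors* $S_1,S_2,S_3$, with $S_j$ centered on ridge axis $j$. The *itinerary* of a solution is the list of sectors it visits.

**Theorem 2.** *There is an $h_0$ such that the following holds for the Hénon–Heiles potential when $h\ge h_0$, and for the monkey saddle when $h>0$. The set $\Lambda$ is uniformly hyperbolic. Its solutions avoid the origin and cross the valley axes transversally, infinitely often in both time directions. The itinerary conjugates the resulting return map on $\Lambda$ to the shift on all sequences $(s_n)\in\{1,2,3\}^{\mathbb Z}$ with $s_n\ne s_{n+1}$.*

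**Proof.** Section 7.

## 2. Background and Dynamical Consequences.

**2.1. The basin boundary.**

Kennedy and Yorke [KY] brought the Wada property into dynamics. Aguirre, Vallejo and Sanjuán [AVS] found it numerically in the Hénon–Heiles system, which has since been a standard Hamiltonian example. For the monkey saddle and its relatives see the recent numerical study [RAM]. I know of no earlier proof for either potential.

The usual test, from [KY] and [NY], asks for a periodic orbit whose unstable manifold meets all the basins and whose stable manifold is dense in their boundaries. The second condition is the difficult one. It concerns every boundary point, in a system which may have elliptic islands. We verify it by counting zeros of solutions of a linear equation.

The ridge axes cut the plane into three closed *cells*, with cell $j$ centered on valley axis $j$.

**Theorem 3.** *For all $\varepsilon\ge0$ and $h>\varepsilon^3/6$, exactly one bounded orbit stays in cell $j$ for all time. It is a hyperbolic periodic orbit $\Pi_j$.*

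**Proof.** Section 6.1.

No novelty is claimed for this statement. The cells are due to Rod. For the monkey saddle the theorem is in [Rod] and [RPC], and the corresponding Hénon–Heiles orbits are treated in [CPR]. We include a proof because we need the whole cell, at all energies.

Call a solution a *transit* if it comes in through one exit and leaves through a different one.

**Theorem 4.** *For all $\varepsilon\ge0$ and $h>\varepsilon^3/6$ we have $\partial B_j\subset\overline{W^s(\Pi_j)}$. If there is one transit of energy $h$, then the six sets $\partial B_j$, $\overline{W^s(\Pi_j)}$, $j=1,2,3$, coincide.*

**Proof.** Section 6.2.

**2.2. Bounded solutions and their symbol sequences.**

Rod [Rod] showed that bounded solutions of the monkey saddle visit the cells in any prescribed order, and Churchill and Rod [CR] embedded horseshoes in the flow. For Hénon–Heiles, Arioli and Zgliczyński [AZ] gave a computer-assisted proof of symbolic dynamics at $h=1/6$, and de Paulo, Kim, Salomão and Schneider [PKSS] obtained periodic and connecting orbits slightly above $1/6$. These results produce subsets of $\Lambda$.

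Numerical work describes a "hyperbolic regime" for $h$ above about $0.23$ [NZSS]. This is a claim about all of $\Lambda$, and it needs care: Barrio and Wilczak [BW] proved that stable islands occur at energies which had been counted as hyperbolic. Theorem 2 shows that a hyperbolic regime does exist.

**Corollary.** *In the range of Theorem 2 there are no invariant tori and no linearly stable periodic orbits. The $n$th iterate of the return map has exactly $2^n+2(-1)^n$ fixed points. Almost every solution escapes.*

**Proof.** Section 7.3.

The passage from convexity to uniqueness of the geodesic with a given code goes back to Hadamard and Morse. For the Jacobi–Maupertuis metric it was carried out by Klein and Knauf [KK] for Coulombic scattering, and by Montgomery [Mont] for the $1/r^2$ three-body problem. In those problems convexity comes from negative curvature. Here the curvature has the opposite sign and bounded solutions have conjugate points. We shall see that those very conjugate points make the length of a solution arc a convex function of its endpoints (Proposition 2).

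**Loose ends.** The computations of [AVS] also concern energies below $1/3$. There Theorem 4 applies, but I have not produced the transit, so the Wada property remains conditional. The constant $h_0$ comes from structural stability and is not computed.

**Open questions.** **1.** Is there a transit at every $h>1/6$? **2.** What is the least possible $h_0$?

## 3. Set-Up and Proof of Proposition 1.

Let $(x_j,y_j)$ be the rotated coordinates in which ridge axis $j$ is the positive $x_j$-axis, with $(x_1,y_1)=(x,y)$. Put
$$\kappa=\tfrac32\varepsilon,\quad e=h-\tfrac16\varepsilon^3>0,\quad f_j=x_j-\tfrac12\varepsilon,\quad U=V-\tfrac16\varepsilon^3,\quad p=\dot z .$$
Then
$$U=\tfrac43f_1f_2f_3,\qquad f_1+f_2+f_3=-\kappa,\qquad |p|^2=2(e-U), \tag{3.1}$$
$$\ddot y_j=2f_j\,y_j. \tag{3.2}$$
The solution with $y_j\equiv0$ is called *axial*. It comes in through exit $j$ and leaves through exit $j$. By (3.2), on every other solution the zeros of $y_j$ are simple.

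The *valley coordinates* for exit $j$ are $\xi=\xi_j=-x_j-\varepsilon$ and $\eta=\pm y_j$, the sign being at our disposal. With $g=\kappa+\xi=-f_j$,
$$U=g\,(\eta^2-\xi^2/3),\qquad \ddot\xi=\varepsilon\xi+\xi^2-\eta^2,\qquad \ddot\eta=-2g\eta. \tag{3.3}$$
The set $\{U>0\}$ consists of three convex *ridges*. On ridge $j$ the factor $f_j$ is positive and the other two are negative. Between the ridges lie the three *wedges* $\sqrt3|\eta|\le\xi$. The vertex $\xi=\eta=0$ of a wedge is a critical point of $V$.

Define $m,A>0$ by
$$e=\tfrac23m(\kappa+m)^2,\qquad A^2=\varepsilon m+m^2=\tfrac23m(\kappa+m)+\tfrac13m^2. \tag{3.4}$$
Where $g>0$, set $\alpha=\eta^2+\dot\eta^2/(2g)$ and $\beta(\xi)=e/g+\xi^2/3$. The function $\beta$ is strictly convex, with minimum $A^2$ at $\xi=m$. From (3.1) and (3.3),
$$\dot\xi^2=2g(\beta-\alpha),\qquad \dot\alpha=-\dot\eta^2\dot\xi/(2g^2). \tag{3.5}$$

**Lemma 3.1.** *Suppose that at some time $g>0$, $\dot\xi>0$, and either $\xi\ge m$ or $\alpha<A^2$. Then $\dot\xi$ stays positive and the solution leaves through exit $j$. On $\Lambda$ we have $\xi\le m$, and $\alpha\ge A^2$ wherever $g>0$.*

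**Proof.** While $\dot\xi>0$ the quantity $\alpha$ does not increase, so in either case $\beta-\alpha$ has a positive lower bound. By (3.5) so does $\dot\xi$. Hence the solution leaves every compact set, with $\eta^2\le\alpha$ bounded.

If $\xi>m$ and $\dot\xi=0$, then $\ddot\xi\ge\varepsilon\xi+\xi^2-\beta=g\beta'(\xi)>0$. If $\alpha<A^2$, then $\dot\xi\ne0$. So a solution with $\xi>m$ or $\alpha<A^2$ at some time escapes in at least one time direction. QED

**Proof of Proposition 1.** By the lemma, $B_j$ is the union of the orbits which meet $\{\xi>m,\ \dot\xi>0\}$. This set is open. It is connected, being a graph over $\{(\xi,\eta,\dot\eta):\xi>m,\ \alpha<\beta(\xi)\}$. Disjointness is clear from the definition. A solution in no basin has $\xi_j(t)\le\max(m,\xi_j(0))$ for $t\ge0$ and all $j$, so it stays in a triangle. Finally, $\Lambda$ is the maximal invariant set over the triangle $\xi_1,\xi_2,\xi_3\le m$. QED

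We need one more general fact. In polar coordinates $(\rho,\theta)$ with $\theta=0$ on a ridge axis,
$$\tfrac{d}{dt}(\rho^2\dot\theta)=\rho^3\sin3\theta. \tag{3.6}$$

**Lemma 3.2.** *Let $\{j,k,l\}=\{1,2,3\}$. If a solution is bounded in forward time and $y_k,y_l$ eventually stop changing sign, then its $\omega$-limit set lies over the interior of cell $j$. In particular no forward bounded solution remains in a sector.*

**Proof.** The limit set is compact, connected and invariant, and contains no axial solution. On it $y_k$ and $y_l$ do not change sign, so they have no zeros. Measure $\theta$ from ridge axis $j$. The limit set lies over one of the four components of $\{y_ky_l\neq0\}$.

On the two components with $60^\circ<|\theta|<120^\circ$, the function $\rho^2\dot\theta$ is strictly monotone along solutions by (3.6). On the component $|\theta|<60^\circ$, the derivative of $\theta\rho^2\dot\theta$ is $\rho^2\dot\theta^2+\theta\rho^3\sin3\theta$, which is positive off the axial solution. Neither behavior is possible on a compact invariant set. The fourth component is the interior of cell $j$. QED

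## 4. Convexity.

Write $F=-\nabla U$, and $H$ for the Hessian of $U$. Where $p\ne0$, solutions are reparameterized geodesics of the Jacobi–Maupertuis metric $2(e-U)|dz|^2$. The length of a solution arc is $\ell=\int|p|^2dt$. The Gaussian curvature is $2(|F|^2+\varepsilon|p|^2)/|p|^6\ge0$.

By a *Jacobi field* we mean a solution $\zeta$ of $\ddot\zeta=-H\zeta$ which preserves the energy, $p\cdot\dot\zeta=F\cdot\zeta$, taken modulo constant multiples of $p$. These form a plane. Put
$$N=p\times\zeta,\qquad M=F\times\dot\zeta,\qquad D=F\cdot p .$$
Both $N$ and $M$ are well defined on the quotient, and $N$ is the normal component of $\zeta$ in the Jacobi–Maupertuis metric.

To detect conjugate points, take any vector function $\chi$ vanishing at the ends of a time interval, and a constant $\lambda$. Set
$$I(\chi,\lambda)=\int\Big(|\dot\chi|^2-H(\chi,\chi)-4\lambda\,p\cdot\dot\chi+\lambda^2|p|^2\Big)dt. \tag{4.1}$$
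By the inequality of arithmetic and geometric means, the length of $z+s\chi$ is at most
$$\int\Big(\frac{|p+s\dot\chi|^2}{2(1+s\lambda)}+(1+s\lambda)\big(e-U(z+s\chi)\big)\Big)dt=\ell+\tfrac12s^2I+O(s^3).$$
Thus if $p\neq0$ on the interval and $I<0$, the interval contains a pair of conjugate points. By Sturm's separation theorem, *$N$ then has a zero in the interval, for every Jacobi field.*

**Definition.** An *arch* is a solution arc with its ends on the boundary of a sector and all its other points in the interior of that sector. It is *regular* if:

- **(R1)** It runs through a wedge, then a ridge, then a wedge, without meeting a vertex.
- **(R2)** At the moment it leaves the ridge, its distance from the vertex of the wedge it enters has negative derivative. The same holds for the time-reversed arch.
- **(R3)** On some subinterval, $I(\chi,\lambda)<0$ for some $\chi,\lambda$.

On a valley axis let $\sigma$ be Jacobi–Maupertuis arclength, increasing with $\xi$, and let $u=\dot\xi/|p|$. Then $d\sigma\wedge du=d\xi\wedge d\dot\xi$ is the area form preserved by the flow. Write $(\sigma_-,u_-)$ and $(\sigma_+,u_+)$ for the values at the beginning and end of an arch.

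**Proposition 2.** *At a regular arch, the derivative of $(\sigma_-,u_-)\mapsto(\sigma_+,u_+)$ has determinant one and four nonzero entries of the same sign. Nearby arches are parameterized by $(\sigma_-,\sigma_+)$, and their length $\ell(\sigma_-,\sigma_+)$ has positive definite Hessian.*

The proof rests on one lemma for wedges and one for ridges. In a wedge put $\tau=\eta/\xi$ and $w=\dot\xi/\dot\eta$.

**Lemma 4.1.** *On each wedge arc of a regular arch, ends included, $\eta$ can be oriented so that $\dot\eta>0$ and $\dot\tau>0$. Describe a nonzero Jacobi field by the variations $\delta\xi,\delta w$ at fixed $\tau$. If $\delta\xi\,\delta w\ge0$ at one time, then $\delta\xi\,\delta w>0$ at all later times of the arc. Moreover $N=0$ if and only if $\delta\xi=0$, and on the edge of the wedge $\delta\xi\,\delta w$ has the sign of $NM/D$.*

**Proof.** Section 5.1.

**Lemma 4.2.** *Let $[t_-,t_+]$ be the ridge arc of a regular arch. There is a $t_0$ with $D<0$ on $[t_-,t_0)$ and $D>0$ on $(t_0,t_+]$. If $NM<0$ at $t_-$, then $NM<0$ on $[t_-,t_0)$. If $NM\ge0$ at some time in $(t_0,t_+]$, then $NM\ge0$ at $t_+$.*

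**Proof.** Section 5.2.

**Proof of Proposition 2.** Call $\{\delta\xi\,\delta w\ge0\}$ *the cone*. On a valley axis $u=w/\sqrt{1+w^2}$, so there the cone is $\{\delta\sigma\,\delta u\ge0\}$. By Lemma 4.1 all crossings of axes and edges are transverse, so nearby arches are regular. As (R3) is a strict inequality, we may assume that its interval begins after some interior time $t_a$ of the first wedge arc. We claim that the cone at $t_a$ is carried into the cone at the end of the arch.

Suppose first that $p\ne0$ along the arch. By density it suffices to treat a Jacobi field which is in the open cone at $t_a$ and has $N(t_0)\ne0$. By the two lemmas, $N\ne0$ on $[t_a,t_0]$. By (R3), $N(t_1)=0$ for some $t_1>t_0$.

If $t_1\le t_+$, then $NM=0$ at $t_1$, and Lemma 4.2 puts the field in the cone at $t_+$. If $t_1>t_+$, then $\delta\xi=0$ at $t_1$, so the field is in the cone at $t_1$. In both cases Lemma 4.1 keeps it there until the end.

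The points with $p=0$ form a curve in $\Sigma$, so the solutions through them have measure zero. The claim therefore extends to all regular arches by continuity.

Now a nonzero vector in the initial cone is in the open cone at $t_a$. Since the linearized flow is invertible, it is in the open cone at the end. So the entries of the derivative $\begin{pmatrix}a&b\\c&d\end{pmatrix}$ are nonzero and of one sign, and $ad-bc=1$ by preservation of area. As $b\neq0$, the pair $(\sigma_-,\sigma_+)$ parameterizes nearby arches. The first variation formula reads
$$d\ell=u_+\,d\sigma_+-u_-\,d\sigma_- . \tag{4.2}$$
Hence the Hessian of $\ell$ is
$$\delta\sigma_+\delta u_+-\delta\sigma_-\delta u_-=ac\,\delta\sigma_-^2+2bc\,\delta\sigma_-\delta u_-+bd\,\delta u_-^2 . \tag{4.3}$$
This is positive definite, since $ac>0$ and $abcd-b^2c^2=bc>0$. QED

**Corollary 4.3.** *A compact invariant set whose solutions are bi-infinite chains of regular arches is uniformly hyperbolic.*

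**Proof.** By (4.3) and compactness, each return to a valley axis increases the form $\delta\sigma\,\delta u$ by at least a fixed multiple of $\delta\sigma^2+\delta u^2$. So the cone is strictly invariant and its vectors grow exponentially. The same holds for the complementary cone in backward time. This is the cone criterion for hyperbolicity ([Woj], [FH]). QED

We shall also use *structural stability*, in the following form [FH]. Suppose that a hyperbolic set is the maximal invariant set in a neighborhood of itself. Then it has a smaller neighborhood in which the maximal invariant set of every $C^1$-close flow is hyperbolic, and is orbit equivalent to the given set by a homeomorphism close to the identity.

## 5. Proofs of Lemmas 4.1 and 4.2.

**5.1. The wedge.** Consider the last arc, oriented so that $\tau$ goes from $-1/\sqrt3$ to $0$. Put
$$L=\xi\dot\eta-\eta\dot\xi=\xi^2\dot\tau,\qquad Z=\xi\dot\eta+3\eta\dot\xi .$$
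By (3.3),
$$\dot L=-\eta\,(4\varepsilon\xi+3\xi^2-\eta^2),\qquad \dot Z=4\dot\xi\dot\eta+\eta\,(\xi^2-3\eta^2). \tag{5.1}$$
So $\dot L>0$ in the half-wedge $\eta<0$. On entry $L\ge0$. Equality would make the entry a strict local minimum of $\tau$, which is impossible for a solution coming from the ridge. Thus $L>0$ all the way to the axis. We note for later use that this step does not involve (R2) or (R3): *a solution entering a wedge through an edge cannot return to the ridge before it meets the valley axis.*

On entry $Z=\xi(\dot\eta-\sqrt3\dot\xi)$, and (R2) says exactly that this is positive. Suppose that $Z$ has a first zero. There $\eta<0$, $\xi\dot\eta=3L/4$ and $\eta\dot\xi=-L/4$. Since $9\eta^2\le3\xi^2$, we get $|p|^2\le L^2/(4\eta^2)$. Also $|p|^2>-2U\ge\frac23\xi(\xi^2-3\eta^2)$. Therefore
$$4\dot\xi\dot\eta=\frac{3L^2}{4\xi|\eta|}\ge\frac{3|\eta|\,|p|^2}{\xi}>2|\eta|(\xi^2-3\eta^2).$$
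So $\dot Z>0$ at the first zero, which is absurd.

Hence $Z>0$ and $\xi\dot\eta=(3L+Z)/4>0$. Dividing $L$ and $Z$ by $\xi\dot\eta$ gives
$$1-\tau w>0,\qquad P:=1+3\tau w>0. \tag{5.2}$$
These inequalities are invariant under $(t,\eta)\mapsto(-t,-\eta)$, so they hold on the first arc too.

Take $\tau$ as independent variable and put $C=1-3\tau^2\ge0$. Using $d\eta/d\tau=\xi/(1-\tau w)$ and $\dot\eta^2=2(e-U)/(1+w^2)$, equations (3.3) become
$$\frac{d\xi}{d\tau}=\frac{\xi w}{1-\tau w},\qquad \frac{dw}{d\tau}=\frac{1+w^2}{2(1-\tau w)}\,G,\qquad G=\frac{\xi^2\big(\varepsilon P+\xi(2P+C)/3\big)}{e+C\xi^2(\varepsilon/2+\xi/3)} .$$
The denominator of $G$ is $e-U$. Now
$$\frac{\partial}{\partial w}\frac{\xi w}{1-\tau w}=\frac{\xi}{(1-\tau w)^2},\qquad \frac{\partial G}{\partial\xi}=\frac{2eP\xi(\varepsilon+\xi)+eC\xi^2+\varepsilon C^2\xi^4/6}{(e-U)^2},$$
and both are positive by (5.2). A planar linear system with positive off-diagonal coefficients carries the closed first quadrant, minus the origin, into the open first quadrant. This proves the assertion about $\delta\xi\,\delta w$.

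At fixed $\tau$ the displacement is $\zeta=\delta\xi\,(1,\tau)$, so $N=-\dot\eta(1-\tau w)\,\delta\xi$. (Reversing the orientation of the plane changes the signs of both $N$ and $M$, which is harmless.)

On the edge, $\zeta$ is tangent to $\{U=0\}$. So $F\cdot\zeta=0$, and therefore $\dot\zeta=\nu p^\perp$ for some $\nu$, where $\perp$ is rotation by $90^\circ$. Then $M=\nu D$ and $\delta w=-\nu|p|^2/\dot\eta^2$. Here $D\ne0$, because $F\neq0$ and the crossing is transverse. We obtain
$$NM/D=\dot\eta^3(1-\tau w)\,\delta\xi\,\delta w/|p|^2 .$$
QED

**5.2. The ridge.** On a ridge, $U$ is a constant times a product of three positive affine functions. So $\log U$ is concave, and
$$H(v,v)\le0\quad\text{whenever } v\perp F. \tag{5.3}$$
There are no critical points on a ridge. At a zero of $D$ we therefore have $\dot D=|F|^2-H(p,p)>0$. Since $D=-\dot U$ is negative at $t_-$ and positive at $t_+$, it has exactly one zero $t_0$.

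At an instant when $D\ne0$, subtract a multiple of $p$ from $\zeta$ so that $F\cdot\zeta=0$. At that instant $\zeta=\mu F^\perp$ and $\dot\zeta=\nu p^\perp$, so $N=\mu D$ and $M=\nu D$. Inserting this into $\dot N=F\times\zeta+p\times\dot\zeta$ and $\dot M=-Hp\times\dot\zeta-F\times H\zeta$ gives
$$D\dot N=|F|^2N+|p|^2M,\qquad D\dot M=-H(F^\perp,F^\perp)\,N-H(p,p)\,M .$$
By (5.3), where $D>0$ the system for $(N,M)$ has non-negative off-diagonal coefficients. Where $D<0$, the system for $(N,-M)$ does. Such a system preserves both the open and the closed first quadrant. QED

## 6. The Exit Basins.

**6.1. Proof of Theorem 3.** Let $K$ be the union of the bounded orbits which stay in cell $j$. It is compact. It lies over the interior of the cell, since the zeros of $y_k,y_l$ are simple. We show that its arches are regular, and then vary the parameters.

*Condition (R1).* At a minimum of $\xi$ on $K$ we have $\dot\xi=0$ and $\xi(\xi+\varepsilon)\ge\eta^2$. Inside the cell $\xi+\varepsilon>0$, so $\xi\ge0$. If the minimum were $0$, then $\eta=0$ there, the first three derivatives of $\xi$ would vanish, and the fourth would be $-2\dot\eta^2=-4e<0$. This is impossible at a minimum. Thus $0<\xi\le m$ on $K$.

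By (3.3), $\eta$ has infinitely many zeros in both time directions. They cut each solution into arches. Where $|\eta|$ is largest on an arch, Lemma 3.1 gives $\eta^2=\alpha\ge A^2>\xi^2/3$. So the arch visits a ridge. It does so only once, by the remark in section 5.1.

*Condition (R3).* Take $\chi=(0,\eta)$ in valley coordinates, on the whole arch. Since $U_{\eta\eta}=2g$, equation (3.3) gives $\int(|\dot\chi|^2-H(\chi,\chi))=0$. So $I=-4\lambda\int\dot\eta^2+\lambda^2\int|p|^2$, which is negative for small $\lambda>0$.

*Condition (R2).* Since $K$ is invariant under time reversal, one end suffices. Suppose that the condition fails at a point $q$ with $\eta=-\xi/\sqrt3$. At $q$ we then have $\sqrt3\dot\xi\ge\dot\eta$. We also have $\dot\xi>-\sqrt3\dot\eta$, because $L>0$. Let
$$Y=\tfrac12\big(\sqrt3(\xi+\varepsilon)+\eta\big)$$
be the distance to the mirror line $k$ which bounds the cell on that side. Considering the two signs of $\dot\eta$ in turn, we find
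$$\dot\eta^2\le3\dot\xi^2\quad\text{and}\quad \dot\eta^2\le\dot Y^2\qquad\text{at } q. \tag{6.1}$$
On the other hand, Lemma 3.1 gives
$$\dot\eta^2\ge2g\,(A^2-\xi^2/3)\qquad\text{at } q. \tag{6.2}$$

The right side of (6.2) has $\xi$-derivative $2(A^2-\varepsilon\xi-\xi^2)\ge0$ on $[0,m]$, so it is at least $3\varepsilon A^2$. As $|p|^2=2e$ at $q$, the first inequality of (6.1) gives $\dot\eta^2\le3e/2$. So $2\varepsilon A^2\le e$. By (3.4) this means $m^2\ge3\varepsilon^2/4$. In particular
$$\kappa<3m. \tag{6.3}$$

Write $f=f_k=(\xi-\sqrt3\eta)/2$. Then
$$\ddot Y=2fY,\qquad U=\tfrac43f\,(f-\xi)\,g,\qquad \sqrt3\,Y=g-(f-\xi).$$
Suppose that $f\ge2m$ at some point of $K$. Since $Y>0$ there, $g>f-\xi\ge m$, while $g+(f-\xi)\ge2m+\kappa$. Hence $(f-\xi)g\ge m(m+\kappa)$. By (6.3), $U\ge\frac83m^2(m+\kappa)>e$, which is impossible. So $f<2m$ on $K$.

At the extrema of $\dot Y/Y$ on $K$, its time derivative $2f-(\dot Y/Y)^2$ vanishes. Therefore $\dot Y^2<4mY^2$ on $K$. At $q$ we have $f=\xi$, so $Y^2=g^2/3$, and (6.1) gives $\dot\eta^2<\frac43mg^2$. But (6.2), (3.4) and $\xi\le m$ give $\dot\eta^2\ge\frac43mg^2$. This contradiction proves (R2).

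*Continuation.* By Corollary 4.3, $K$ is hyperbolic for all parameters $\varepsilon\ge0$, $e>0$. It is the maximal invariant set over the compact part $\xi\le m+1$ of the cell, and it lies over the interior of that part. By structural stability, its orbit equivalence class is locally constant in the parameters, hence constant.

Let $\varepsilon=1$ and $e\to0$. Then $m\to0$, and $K$ shrinks to the equilibrium at the vertex, whose eigenvalues are $\pm1,\pm i\sqrt3$. Solutions which stay near that equilibrium for all time lie on its two-dimensional center manifold, where the energy has a nondegenerate minimum. So for small $e$ the set $K$ is a single closed orbit, the Lyapunov orbit. QED

**6.2. Proof of Theorem 4.** Let $q\in\partial B_j$. It lies in no basin, so its solution is not axial. Moving $q$ slightly along the flow, we may assume that $y_k,y_l\neq0$ at $q$. Let $O$ be any small ball about $q$ on which $y_k,y_l\ne0$. For a point of $O$, let $n$ be the total number of zeros of $y_k$ and $y_l$ in positive time.

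*The count $n$ is finite and locally constant on $O\cap B_j$.* Indeed, a solution in $B_j$ eventually satisfies
$$\xi>m,\qquad \dot\xi>0,\qquad \alpha<3(\xi+\varepsilon)^2 .$$
These conditions are open and persist in forward time. They exclude further zeros, since $y_ky_l=0$ means $\eta^2=3(\xi+\varepsilon)^2$. The earlier zeros are simple, and none occurs at time $0$.

Let $\Omega$ be a component of $O\cap B_j$, so that $n$ is constant on $\Omega$. As $\Omega\neq O$, it has a boundary point $q'\in O$. This point is not in $B_j$, because $\Omega$ is a component of an open set. It is not in another basin, because the basins are open and disjoint. So its solution is bounded in forward time.

Simple zeros persist under perturbation, so $n(q')\le n(\Omega)<\infty$. By Lemma 3.2 and Theorem 3, the $\omega$-limit set of $q'$ is $\Pi_j$. Since $O$ was arbitrarily small,
$$\partial B_j\subset\overline{W^s(\Pi_j)}. \tag{6.4}$$

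Let $B_j^-$ be the basins for backward time. Reversing time in (6.4) gives $\partial B_j^-\subset\overline{W^u(\Pi_j)}$.

Suppose now that there is a transit. The symmetry group permutes the exits in all possible ways, so $B_k$ meets $B_j^-$ whenever $j\neq k$. The axial solutions give the same for $j=k$. Thus, for any $j$ and $k$, the connected set $B_k$ meets both $B_j^-$ and its complement. Hence it meets $\partial B_j^-$. Being open, *$B_k$ meets $W^u(\Pi_j)$.*

We finish as in [KY]. By the inclination lemma, the forward orbit of any neighborhood of a point of $W^s(\Pi_j)$ accumulates on all of $W^u(\Pi_j)$. So the neighborhood meets $B_k$. As $W^s(\Pi_j)$ is disjoint from $B_k$,
$$\partial B_j\subset\overline{W^s(\Pi_j)}\subset\partial B_k\qquad\text{for all } j,k .$$
QED

**6.3. Proof of Theorem 1.** By Theorem 4 it suffices to find a transit. Launch a solution from the origin at an angle of $30^\circ$ to valley axis $j$. It is then perpendicular to a mirror line $k\ne j$. Reflection in that line, combined with time reversal, preserves the solution and exchanges exits $j$ and $l$. So the solution is a transit, provided that it leaves through exit $j$.

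Put $r=\xi+\varepsilon$, and let $\phi$ be the polar angle measured from the valley axis. Consider the maximal initial time interval on which $\dot\rho>0$, $\dot r>0$ and $r<\sqrt3A$. Set
$$J=\frac{(\rho^2\dot\phi)^2}{2\rho^5}-\frac{\cos3\phi}{3}.$$
By (3.6) and the energy relation,
$$\dot J=-\frac{5(\rho^2\dot\phi)^2\dot\rho}{2\rho^6}\le0,\qquad \dot\rho^2=2h-\varepsilon\rho^2-2\rho^3J .$$
As $t\to0$ we have $\rho^2\dot\phi=O(t^4)$ and $\phi\to30^\circ$, so $J\to0$. Hence $J\le0$ and $|\phi|\le30^\circ$. This gives $\eta^2\le r^2/3$ and $\rho^2\le4r^2/3$.

The transverse energy $E=g\alpha=\dot\eta^2/2+g\eta^2$ satisfies $\dot E=\dot r\eta^2$ and $E(0)=h/4$. Therefore
$$E\le\frac h4+\frac{r^3}9,\qquad \frac{\dot r^2}2=h-\frac{\varepsilon r^2}2+\frac{r^3}3-E\ge\frac{3h}4-\frac{\varepsilon r^2}2+\frac{2r^3}9,\qquad \dot\rho^2\ge2h-\frac{4\varepsilon r^2}3 .$$
From (3.4),
$$h-2\varepsilon A^2=\tfrac16(\varepsilon-2m)^2(\varepsilon+m)\ge0 .$$
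So neither $\dot\rho$ nor $\dot r$ can vanish while $r<\sqrt3A$, and the solution reaches $r=\sqrt3A$ with $\dot r>0$.

At that point $g=\sqrt3A+\varepsilon/2$. Our bound on $E$ gives $\alpha<A^2$ there as soon as
$$h-2\varepsilon A^2<\tfrac{8}{\sqrt3}A^3. \tag{6.5}$$
By Lemma 3.1, it only remains to check (6.5).

For $\varepsilon=0$ we have $h=\frac23A^3$, and (6.5) holds. For $\varepsilon=1$ the left side is $\frac16-\frac m2+\frac23m^3$. If $h\ge1/3$, then (3.4) gives $m>0.095$, and so $A^3>0.033$. Since $m\le A$,
$$\tfrac8{\sqrt3}A^3-\tfrac23m^3>3.9\times0.033>0.12>\tfrac16-\tfrac m2 .$$
QED

## 7. The Horseshoe. Proof of Theorem 2.

Until the last step we take $\varepsilon=0$. By scaling we may take $h=2/3$, so that $m=A=1$. Ridges and wedges are now alternating $60^\circ$ sectors with vertex at the origin.

**7.1. Tall arches.** In this section all arches have both ends in the disc $|z|\le1$. By symmetry we place them in $S_1=\{|\theta|\le60^\circ\}$.

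By Lemma 3.1, all three $\xi_i$ are at most $1$ along such an arch. So $x+\sqrt3|y|\le2$ and $U\ge-1/3$. Since $\ddot y=2xy$, the function $|y|$ is convex. Hence
$$|p|^2\le2,\qquad |y|\le\sqrt3/2,\qquad x<7/5, \tag{7.1}$$
and $x\le1/2$ at the ends. For the last bound in (7.1), note that $x\ge7/5$ would give $3U=x(x^2-3y^2)\ge1.4\times1.6>2$.

**Lemma 7.1.** *Every such arch visits the ridge $|\theta|<30^\circ$ exactly once. If it starts at the origin, its initial direction satisfies $|\theta|<30^\circ$.*

**Proof.** By (3.6), $|\theta|$ has no positive local maximum. So there is at most one visit.

If there is none, the arch lies in a half-wedge and joins two zeros of $\eta$. Along it $0\le\xi\le1$ and $\ddot\xi\ge0$. Where $|\eta|$ is largest, $\dot\xi^2=|p|^2\ge4/3$. By Sturm comparison, each end is at least a time $\pi/(2\sqrt2)$ from this point. In one time direction $\xi$ therefore gains at least $\pi/\sqrt6>1$, which is impossible.

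If the arch starts at the origin with $|\theta|\ge30^\circ$, then $|\theta|$ increases by (3.6), and there is no visit. QED

Call an arch *tall* if $\max x\ge1$ along it.

We shall estimate solutions near a maximum of $x$. Put the maximum at $t=0$, with value $x_0>0$. After reflecting and reversing time if need be, $y_0=y(0)\ge0$ and $v=\dot y(0)\ge0$. The energy relation gives
$$x_0^3\ge2-\tfrac32v^2. \tag{7.2}$$
Let $s=x_0t^2$. As long as $0\le x\le x_0$ we have $\ddot x\ge-x_0^2$, and $y\ge y_0+vt$ for $t\ge0$. Inserting these bounds into $\ddot y=2xy$ gives, for $s\le2$,
$$x\ge x_0\Big(1-\frac s2\Big),\qquad y\ge y_0\Big(1+s-\frac{s^2}{12}\Big)+vt\Big(1+\frac s3-\frac{s^2}{20}\Big), \tag{7.3}$$
the second inequality being for $t\ge0$.

**Lemma 7.2.** *Every bounded solution avoids the origin and is a bi-infinite chain of tall arches.*

**Proof.** By Lemmas 3.1 and 3.2, the solution is a bi-infinite chain of arches with ends in $|z|\le1$. It avoids the origin by Lemma 7.1, since two opposite directions cannot both point into ridges.

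Take one of its arches, say in $S_1$, and extend it to the maximal time interval on which $x>0$. The neighboring arches visit their own ridges, where $x<0$. So this interval is bounded, and the added pieces satisfy $|y|\ge\sqrt3x$. At the maximum of $x$ we have $y^2\le x^2$, so the maximum lies on our arch.

On the whole interval $|y|\le2/\sqrt3$, since $\xi_2,\xi_3\le1$. By (7.3) the interval extends at least to $s=2$, and $y\ge vt$ gives $v^2\le2x_0/3$. Now (7.2) gives $x_0^3+x_0\ge2$, so $x_0\ge1$. QED

**Lemma 7.3.** *A tall arch has $\max x>1.07$. If neither end is at the origin, it is regular.*

**Proof.** Let $T^2=(2x_0-1)/x_0^2$. Since $1\le x_0<7/5$, we have $T^2\ge45/49$. By (7.3), $x>1/2$ for $|t|<T$, so the arch contains the time interval $[-T,T]$. At $t=T$ we have $1\le s<2$, and (7.1) and (7.3) give
$$\tfrac{23}{12}\,y_0+\tfrac{77}{60}\,vT\le\tfrac{\sqrt3}2 .$$
Thus $y_0^2<0.21$ and $v^2<1/2$. By (7.2), $x_0^3>5/4$, so $x_0>1.07$. In particular the maximum lies in the ridge.

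*Condition (R1)* is Lemma 7.1.

*Condition (R2).* Suppose that it fails, in either time direction. We may assume that this happens on the edge $\theta=30^\circ$, at a point where $x=\xi=\xi_*$. The speed there is $2/\sqrt3$, and the direction of motion lies between $30^\circ$ and $120^\circ$. So $\dot\xi\ge1/\sqrt3$ and $\dot x\ge-1/\sqrt3$.

In the wedge $\dot\xi$ increases, so $\dot\eta^2\le5/3$ by (7.1). By the time the arch reaches the axis, $\xi$ has therefore grown to at least $\xi_*(1+1/\sqrt{15})$. This forces $\xi_*<4/5$.

So $y^2=\xi_*^2/3<16/75$ at the edge. By convexity, $y^2<16/75$ all the way from the maximum of $x$ to the edge. On that stretch $\ddot x=y^2-x^2<0$. Hence at the edge $\dot x<0$ and
$$\frac{\dot x^2}2=\int_{\xi_*}^{x_0}(x^2-y^2)\,dx\ge\int_{4/5}^{x_0}\Big(x^2-\frac{16}{75}\Big)dx=\frac{x_0}3\Big(x_0^2-\frac{16}{25}\Big)>\frac16 .$$
This contradicts $\dot x\ge-1/\sqrt3$.

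*Condition (R3).* The function $x$ is concave on the time interval where $|\theta|<45^\circ$ and convex outside it, and its end values are at most $1/2$. So it decreases monotonically from $x_0$ to $1/2$ on both sides of the maximum.

On the interval where $x\ge1/2$ take $\chi=(x-\frac12,0)$ and $\lambda=1/4$. Then (4.1) becomes
$$I=\tfrac1{16}\int|p|^2dt-\int2x\,(x-\tfrac12)^2dt .$$
The total variation of $x$ on this interval is less than $9/5$. That of $y$ is at most $\sqrt3$, because $y$ is either monotone, or of one sign with $|y|$ convex. So
$$\int|p|^2dt\le\sqrt2\,(9/5+\sqrt3)<5 .$$
By (7.3), $x-\frac12\ge(x_0-\frac12)(1-t^2/T^2)$ on $[-T,T]$. So the second integral is at least $\frac{16}{15}T\,(0.57)^2>0.32>5/16$. Thus $I<0$. QED

Lemmas 7.2 and 7.3 and Corollary 4.3 show that $\Lambda$ is uniformly hyperbolic.

**7.2. The two-point problem.** Write $r_-,r_+$ for the distances from the origin of the initial and final points of an arch.

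**Lemma 7.4.** *Choose an initial and a final boundary ray of a sector, equal or not. For each $(r_-,r_+)\in(0,1]^2$ there is exactly one tall arch with these ends, and it depends smoothly on them. There is a $\delta>0$ such that*
$$u_+<0\ \text{ if } r_+\le\delta,\qquad u_+\ge0\ \text{ if } r_+=1,\qquad u_->0\ \text{ if } r_-\le\delta,\qquad u_-\le0\ \text{ if } r_-=1 .$$

**Proof.** The set of all tall arches in the sector, with ends at the origin allowed, is compact. Indeed, their durations are bounded by Lemma 3.2. A limit cannot touch the boundary of the sector at an interior time, since that would be a double zero of $y_2$ or $y_3$.

So the map sending a tall arch of the chosen type to $(r_-,r_+)$ is proper over $(0,1]^2$. By Lemma 7.3 tallness is an open condition, and by Proposition 2 the map is a local diffeomorphism. It is therefore a finite covering, and we count its sheets near $(0,0)$.

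As $(r_-,r_+)\to(0,0)$, tall arches can accumulate only on an arch with both ends at the origin. By convexity of $|y|$, this is the arc $x\ge0$ of the axial solution. Along that arc, the equation $\delta\ddot y=2x\,\delta y$ has no nonzero solution vanishing at both ends. By the implicit function theorem, exactly one nearby solution arc joins given points of the two rays close to the origin. That arc is a tall arch, since near its ends its velocity is almost parallel to the ridge axis. So there is one sheet.

If $r_+=1$, then $u_+\ge0$ because $\xi\le1$ along the arch. If $r_+=0$, then by Lemma 7.1 the final velocity makes an obtuse angle with both rays. By compactness, $u_+<0$ for all sufficiently small $r_+$. Time reversal gives the statements about $u_-$. QED

**7.3. Coding.** Fix a sequence $(s_n)$ with $s_n\ne s_{n+1}$. The sectors $s_{n-1}$ and $s_n$ share exactly one valley axis. Let $\sigma_n$ range over the interval of that axis where $\delta\le|z|\le1$. Let $\ell_n(\sigma_n,\sigma_{n+1})$ be the length of the tall arch in sector $s_n$ with these ends. By Proposition 2 and compactness, the Hessians of the $\ell_n$ are bounded below by a constant $c_0>0$.

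Two consecutive arches join to form a solution exactly when their values of $u$ agree. By (4.2) this says
$$\frac{\partial}{\partial\sigma_n}(\ell_{n-1}+\ell_n)=0. \tag{7.4}$$
By Lemma 7.2 and the signs in Lemma 7.4, every bounded solution with itinerary $(s_n)$ arises in this way.

*Existence.* Minimize $\sum_{n=-k}^{k-1}\ell_n$ over the compact box of allowed values. By Lemma 7.4, the left side of (7.4) is negative when $\sigma_n$ is at the bottom of its interval, and non-negative when $\sigma_n$ is at the top. So at a minimum it vanishes for all $|n|<k$. Let $k\to\infty$ and take a diagonal subsequence.

*Uniqueness.* Given two solutions with this itinerary, put $\Delta_n=(\sigma_n-\sigma_n')(u_n-u_n')$. Since $\nabla\ell_n=(-u_n,u_{n+1})$, convexity gives
$$\Delta_{n+1}-\Delta_n\ge c_0(\sigma_n-\sigma_n')^2 .$$
The sequence $\Delta_n$ is bounded, so the right side is summable. Hence $\sigma_n-\sigma_n'\to0$, and so $\Delta_n\to0$, as $n\to\pm\infty$. A nondecreasing sequence which tends to zero at both ends vanishes. Thus $\sigma_n=\sigma_n'$ for all $n$, and the two solutions agree.

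The itinerary is continuous, because all crossings are transverse and away from the origin. As a continuous bijection of compact spaces, it is a homeomorphism. This proves Theorem 2 for the monkey saddle.

*High energy.* Let $z(t)$ be a Hénon–Heiles solution of energy $h$. Then $\varepsilon z(\sqrt\varepsilon\,t)$ solves the problem with parameter $\varepsilon$, and has $e=\varepsilon^3(h-1/6)$. Choose $\varepsilon$ so that $e=2/3$. Then $\varepsilon\to0$ as $h\to\infty$.

By Lemma 3.1, $\Lambda$ is the maximal invariant set over the fixed triangle $x_1,x_2,x_3\ge-2$ for all small $\varepsilon$, and it lies over the interior of that triangle. Structural stability now carries hyperbolicity and the orbit structure from $\varepsilon=0$ to small $\varepsilon$. Transversality of the crossings preserves the itineraries. QED

**Proof of the Corollary.** The set $\Lambda$ is hyperbolic and is the suspension of a Cantor set. This excludes invariant tori and linearly stable periodic orbits. The transition matrix of the shift has eigenvalues $2,-1,-1$, which gives the count.

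The set $\Lambda$ is a basic hyperbolic set. It is not an attractor, because $W^u(\Pi_j)$ meets the exit basins (section 6.2). By a theorem of Bowen and Ruelle [BR], the points asymptotic to a basic set of a $C^2$ flow have measure zero unless that set is an attractor. By Proposition 1, every solution which does not escape is asymptotic to $\Lambda$. QED
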